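\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\IP}{{\mathbb P}}
\newcommand{\DP}{{\mathrm P}}
\newcommand{\R}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cvlaw}{\stackrel{(d)}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\textbf{The Intermediate Disorder Limit of Brownian Polymers
in Poisson Environment by Second Moments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
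\maketitle

\begin{abstract}
We give a short proof of Cosco's theorem that the partition functions of the
$(1+1)$-dimensional Brownian polymer in Poisson environment converge, at
intermediate disorder, to the solution of the multiplicative stochastic heat
equation. Once the environment is coupled with a white noise, two applications
of the Poisson exponential formula give convergence in $L^2$. Doob's inequality
then gives convergence of processes. The argument uses no Poisson chaos
expansion, no tightness criterion and no moment of order higher than two. It
also removes the upper bound on the inverse temperature that was assumed for
the convergence of processes.

\medskip
\noindent\textit{AMS subject classifications.} 60F05, 60F17, 82D60.

\noindent\textbf{Key words and phrases.} Directed polymers, Intermediate
disorder, Poisson process, Stochastic heat equation.
\end{abstract}

\tableofcontents

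\section{Introduction}

A directed polymer is a random path whose law is tilted by the impurities that
it meets. This paper concerns the model of Comets and Yoshida \cite{CY}, with a
Brownian path and Poissonian impurities, in one space dimension. Its scaling
limit at small disorder was found by Cosco \cite{Cosco}. Our purpose is to
reach that limit by a simpler route.

\subsection{The model and its context}

We write $\DP$ for the law of a standard Brownian motion $B$ started at $0$,
$\DP_{s,y}^{t,x}$ for the law of the bridge from $(s,y)$ to $(t,x)$, and
$\rho(t,x)=e^{-x^2/2t}/\sqrt{2\pi t}$. Under $\IP$, the \emph{environment}
$\om$ is a Poisson point process on $\R_+\times\R$ with constant intensity
$\nu$. As in \cite{Cosco}, the same symbol denotes a probability measure and
its expectation. The tube of width $r>0$ around a path is
\[
V^r_{s,t}(B)=\{(u,z): s<u\le t,\ |z-B_u|\le r/2\}.
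\]
For $\beta\in\R$, put $\lambda=\lambda(\beta)=e^\beta-1$. The renormalized
\emph{point-to-line} (P2L) and \emph{point-to-point} (P2P) partition functions
are
\begin{align*}
W_t(\om,\beta,r)&=\DP\big[e^{\beta\om(V^r_{0,t}(B))-\lambda\nu rt}\big],\\
W(s,y;t,x;\om,\beta,r)&=\rho(t-s,x-y)\,
\DP_{s,y}^{t,x}\big[e^{\beta\om(V^r_{s,t}(B))-\lambda\nu r(t-s)}\big].
\end{align*}
For fixed parameters with $\beta\neq0$, the martingale $W_t$ tends to zero
\cite{CY}. A nondegenerate limit can appear when the disorder is weakened as
$t$ grows.

\subsection{The stochastic heat equation and the intermediate disorder regime}

Let $\eta$ be a space-time white noise and $b\in\R$. We denote by
$\cZ_b(S,Y;T,X)$ the mild solution of
\begin{equation}\label{eq:she}
\partial_T\cZ=\tfrac12\partial_X^2\cZ+b\,\cZ\eta,\qquad \cZ|_{T=S}=\delta_Y,
\end{equation}
whose series representation is recalled in Section \ref{sec:wiener}. Its
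logarithm is the Hopf--Cole solution of the KPZ equation \cite{BC}. It is also
the P2P function of the continuum directed polymer \cite{AKQ2}, whose P2L
function is
\[
\cZ_b=\int_\R\cZ_b(0,0;1,X)\,\rmd X .
\]

Alberts, Khanin and Quastel \cite{AKQ1} obtained \eqref{eq:she} as a limit of
lattice polymers by expanding the partition function in chaos, a method
developed further in \cite{CSZ}. Cosco \cite{Cosco} carried out this program
for the Poisson model. He expands $W$ in multiple Poisson integrals, proves a
joint limit theorem for such integrals, and shows that the kernels converge in
$L^2$. For the convergence of processes, he derives a Poisson-driven heat
equation, bounds all moments of $W$, and applies the tightness criteria of
Kolmogorov, Aldous and Mitoma. The survey \cite{CC} and Wang's extension to
stable paths \cite{Wang} also proceed through the Poisson chaos expansion.
For other models, Parekh \cite{Parekh}, following Tsai \cite{Tsai}, identifies
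the limit through moments of higher order.

\subsection{Outline of the proof and related ideas}

We prove the three \textbf{main results} of \cite{Cosco} (Theorems
\ref{th:p2l}--\ref{th:proc} below) as follows. Couple the rescaled environment
with $\eta$, and let $\cY$ be a rescaled P2P function and $\cZ$ its expected
limit. The exponential formula shows that $\cY$ and $\cZ$ have asymptotically
the same inner product with every complex exponential of the noise. Together
with the Cauchy--Schwarz inequality, it also gives
$\limsup\|\cY\|_2\le\|\cZ\|_2$. These two facts force $\|\cY-\cZ\|_2\to0$.
Finally, each spatial Fourier mode of $\cY$ is a martingale in time, up to a
deterministic factor. Convergence at the terminal time therefore propagates,
uniformly, to all earlier times.

The general principles used here are known. Bender and Parczewski
\cite[Section 2]{BP} characterize $L^2$ convergence of random walk functionals
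by testing against exponentials and comparing norms. Step 3 of Proposition
\ref{prop:L2} is their Hilbert space argument. For polymers in a Gaussian
environment, Quastel, Ram\'irez and Vir\'ag \cite[Proposition 52]{QRV} combine
the Skorokhod representation with convergence of $L^2$ norms. The inequality
in Step 1 has a counterpart for chaos kernels in \cite{Wang}. Lemma
\ref{lem:doob} is a simple instance of the convergence of filtrations studied
by Coquet, M\'emin and S\l omi\'nski \cite{CMS}. Our contribution is to show
that these principles reduce the whole of Cosco's theorem, including its
functional form, to two short computations.

No result of \cite{Cosco}, or of the works in the previous paragraph, is
assumed. Apart from the elementary facts on Wiener integrals recalled below,
we rely on the invariance principle for the Poisson process, the Skorokhod
representation theorem and Doob's inequality.

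Section \ref{sec:results} contains the statements. Section \ref{sec:wiener}
describes the limit, Section \ref{sec:env} sets up the coupling, and Section
\ref{sec:proofs} proves the theorems.

\section{Main results}\label{sec:results}

Fix $\beta^*\ne0$. Let $\beta_t\in\R$ and $\nu_t,r_t>0$ satisfy, as
$t\to\infty$,
\begin{equation}\label{eq:abc}
\begin{gathered}
\text{(a)}\ \ \nu_tr_t^2\lambda(\beta_t)^2\sim(\beta^*)^2t^{-1/2},\qquad
\text{(b)}\ \ \nu_tr_t^3\lambda(\beta_t)^3\to0,\\
\text{(c)}\ \ r_t/\sqrt t\to0 .
\end{gathered}
\end{equation}
We write $\om^{\nu_t}$ for an environment of intensity $\nu_t$, and set
\[
\cY_t(S,Y;T,X)=\sqrt t\,
W\big(tS,\sqrt t\,Y;tT,\sqrt t\,X;\om^{\nu_t},\beta_t,r_t\big).
\]

\begin{theorem}\label{th:p2l}
If \eqref{eq:abc} holds, then
$W_t(\om^{\nu_t},\beta_t,r_t)\cvlaw\cZ_{\beta^*}$.
\end{theorem}

\begin{theorem}\label{th:p2p}
If \eqref{eq:abc} holds, then for all $0\le S<T$ and $X,Y\in\R$,
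\[
\cY_t(S,Y;T,X)\cvlaw\cZ_{\beta^*}(S,Y;T,X).
\]
\end{theorem}

For $T>0$, define the measures $\cY_t(T)=\cY_t(0,0;T,X)\,\rmd X$ and
$\cZ_b(T)=\cZ_b(0,0;T,X)\,\rmd X$. Both are set equal to $\delta_0$ at $T=0$.
Let $H^{-1}$ be the Sobolev space on $\R$ with norm
\[
\|u\|_{-1}^2=\int_\R|\hat u(\theta)|^2\,\frac{\rmd\theta}{1+\theta^2},
\qquad \hat u(\theta)=\int_\R e^{i\theta x}u(\rmd x).
\]
Every finite signed measure belongs to $H^{-1}$, with
$\|u\|_{-1}\le\sqrt\pi\,|u|(\R)$.

\begin{theorem}\label{th:proc}
The process $(\cZ_{\beta^*}(T))_{T\in[0,1]}$ has a c\`adl\`ag version in
$H^{-1}$. If \eqref{eq:abc} holds, then
\[
(\cY_t(T))_{T\in[0,1]}\cvlaw(\cZ_{\beta^*}(T))_{T\in[0,1]}
\]
in the Skorokhod space $D([0,1],H^{-1})$. The convergence also holds in
$D([0,1],\mathcal D'(\R))$, with the topology of \textup{\cite{Mitoma}}.
\end{theorem}

\begin{remark}
In \cite{Cosco}, the third theorem is stated in $D([0,1],\mathcal D'(\R))$ and
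requires $\beta_t$ to be bounded above. Its statement in the arXiv version
prints the prefactor $\rho(T,X)$ in place of $\sqrt t$. Since $W$ already
contains the heat kernel, $\sqrt t$ is the intended normalization, and it is
the one used in the proof there.
\end{remark}

\begin{remark}
Along any sequence $t_j\to\infty$, we obtain all these limits in $L^2$ on a
single probability space. In particular, they hold jointly.
\end{remark}

\section{The Wiener integrals and the continuum polymer}\label{sec:wiener}

From now on $b=\beta^*$. A \emph{rectangle} is a set
$(u,v]\times(p,q]\subset\R_+\times\R$ with rational corners. A \emph{step
function} is a real linear combination of indicators of rectangles.

\subsection{Stochastic integrals over the white noise}

Let $\Delta_k(S,T)=\{\mathbf s: S<s_1<\dots<s_k<T\}$. Let $I_k(f)$ be the
iterated integral against $\eta$ of a function
$f\in L^2(\Delta_k(0,\infty)\times\R^k)$, with $I_0$ the identity on constants.
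Kernels defined on a smaller simplex are extended by zero. We use two standard
identities \cite[Chapters 3 and 7]{Janson}, for real $f,f'$ and
$h\in L^2(\R_+\times\R)$:
\begin{equation}\label{eq:wiener}
\IP[I_k(f)I_l(f')]=\one_{k=l}\langle f,f'\rangle,\qquad
e^{i\eta(h)}=e^{-\|h\|_2^2/2}\sum_{k\ge0}i^kI_k(h^{\otimes k}).
\end{equation}
The series converges in $L^2$. Our test variables are
\[
E(g)=e^{ib\eta(g)},\qquad g\text{ a step function}.
\]

\begin{lemma}\label{lem:total}
The variables $E(g)$ span a dense subspace of the complex space
$L^2(\sigma(\eta))$.
\end{lemma}

\begin{proof}
Let $F\in L^2(\sigma(\eta))$ be orthogonal to all of them, and enumerate the
rectangles as $A_1,A_2,\dots$. The image of the measure $F\,\rmd\IP$ under
$(\eta(A_1),\dots,\eta(A_m))$ has zero Fourier transform. Thus
$\IP[F\mid\eta(A_1),\dots,\eta(A_m)]=0$ for every $m$, and $F=0$ by martingale
convergence.
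\end{proof}

\subsection{The P2P function of the continuum polymer}

Fix $(S,Y)$ and $(T,X)$ with $\tau=T-S>0$, and abbreviate
$\rho=\rho(\tau,X-Y)$. For $\mathbf s\in\Delta_k(S,T)$, let
$p_k(\mathbf s,\cdot)$ be the density of $(B_{s_1},\dots,B_{s_k})$ under
$\DP_{S,Y}^{T,X}$, and let $p_0=1$. The solution of \eqref{eq:she} is the series
\begin{equation}\label{eq:Z}
\cZ=\cZ_b(S,Y;T,X)=\rho\sum_{k\ge0}b^kI_k(p_k),
\end{equation}
which is also the definition adopted in \cite{Cosco}. We take a version that
is jointly measurable in $X$ and the noise.

\begin{lemma}\label{lem:Z}
Let $\Phi(u)=\sqrt\pi\sum_{k\ge0}(u/2)^k/\Gamma(\frac{k+1}2)$, an entire
function. For every $c\in\R$,
\begin{equation}\label{eq:Phi}
\sum_{k\ge0}c^{2k}\|p_k\|_2^2=\Phi(c^2\sqrt\tau).
\end{equation}
In particular, $\IP[\cZ^2]=\rho^2\,\Phi(b^2\sqrt\tau)$. Moreover, for every
step function $g$,
\begin{equation}\label{eq:Ztest}
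\IP[\cZ E(g)]=\rho\,e^{-b^2\|g\|_2^2/2}\;
\DP_{S,Y}^{T,X}\Big[\exp\Big(ib^2\int_S^Tg(s,B_s)\,\rmd s\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Put $s_0=S$ and $s_{k+1}=T$. The identity
$\rho(s,x)^2=(4\pi s)^{-1/2}\rho(s/2,x)$ and the semigroup property give
\[
\int_{\R^k}p_k(\mathbf s,\mathbf x)^2\,\rmd\mathbf x
=\sqrt{4\pi\tau}\,\prod_{m=0}^k\big(4\pi(s_{m+1}-s_m)\big)^{-1/2}.
\]
By Dirichlet's formula, the integral of this over $\Delta_k(S,T)$ is
$\sqrt\pi(\sqrt\tau/2)^k/\Gamma(\frac{k+1}2)$. This proves \eqref{eq:Phi}.
Next, \eqref{eq:wiener} yields
\[
\IP[\cZ E(g)]=\rho\,e^{-b^2\|g\|_2^2/2}
\sum_{k\ge0}(ib^2)^k\langle p_k,g^{\otimes k}\rangle ,
\]
and $\langle p_k,g^{\otimes k}\rangle
=\frac1{k!}\DP_{S,Y}^{T,X}\big[(\int_S^Tg(s,B_s)\,\rmd s)^k\big]$.
\end{proof}

\section{Asymptotic study of the Poisson environment}\label{sec:env}

\subsection{The scaling relations}

It suffices to prove the theorems along an arbitrary sequence $t_j\to\infty$.
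We fix one, and write $\cY_j$ for $\cY_{t_j}$. With $t=t_j$, put
\[
\lambda_j=\lambda(\beta_t),\quad n_j=\nu_tt^{3/2},\quad
\eps_j=r_t/\sqrt t,\quad a_j=\lambda_j\eps_j,\quad b_j^2=n_ja_j^2 .
\]
Then $b_j^2=\nu_tr_t^2\lambda_j^2\sqrt t$ and $a_jb_j^2=\nu_tr_t^3\lambda_j^3$.
The relations \eqref{eq:abc} therefore read
\begin{equation}\label{eq:abc2}
b_j^2\to b^2,\qquad a_j\to0,\qquad\eps_j\to0 .
\end{equation}
Discarding finitely many $j$, we may assume $a_j\neq0$.

The map $(s,x)\mapsto(s/t,x/\sqrt t)$ sends the environment to a Poisson
process $\om_j$ of intensity $n_j$. By Brownian scaling,
\begin{equation}\label{eq:Y}
\cY_j(S,Y;T,X)=\rho(T-S,X-Y)\,\DP_{S,Y}^{T,X}\big[w^j_{S,T}(B)\big],
\end{equation}
where, with $|V|$ the area of $V$,
\[
w^j_{S,T}(B)=(1+\lambda_j)^{\om_j(V)}e^{-\lambda_jn_j|V|},
\qquad V=V^{\eps_j}_{S,T}(B).
\]
Likewise, $W_{t_j}=\DP[w^j_{0,1}(B)]$ is the total mass of $\cY_j(1)$.

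All Poisson expectations below come from the \emph{exponential formula}. If
$f$ is complex, measurable and bounded, with bounded support, then
\begin{equation}\label{eq:exp}
\IP\Big[\prod_{z\in\om_j}(1+f(z))\Big]=\exp\Big(n_j\int f\Big).
\end{equation}
It follows by conditioning on the number of points in a box containing the
support of $f$. For example, $f=\lambda_j\one_V$ gives $\IP[w^j_{S,T}(B)]=1$.

\subsection{Gaussian limit of the environment}

Define the centered noise and its exponentials by
\[
\xi_j(g)=a_j\Big(\int g\,\rmd\om_j-n_j\int g\Big),\qquad
E_j(g)=e^{i\xi_j(g)} .
\]
Let $\cG^j_T$ be the $\sigma$-field generated by $\om_j$ up to time $T$, and
let $g_T(s,x)=g(s,x)\one_{s\le T}$.

\begin{lemma}\label{lem:coupling}
The processes $\om_j$ and a white noise $\eta$ can be realized on one
probability space so that, for every step function $g$:
\begin{enumerate}
\item[(i)] $E_j(g)\to E(g)$ almost surely and in $L^2$;
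\item[(ii)] the martingales $T\mapsto\IP[E_j(g)\mid\cG^j_T]$ have c\`adl\`ag
versions, bounded by $1$, which almost surely converge uniformly in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the countable set of intervals $(p,q]$ with rational
endpoints. For $J\in\mathcal J$, the process
$\xi_j^J(T)=\xi_j(\one_{(0,T]\times J})$ is $a_j$ times a compensated Poisson
process of rate $n_j|J|$. By \eqref{eq:abc2}, this rate tends to infinity and
$a_j^2n_j|J|\to b^2|J|$. The invariance principle for the Poisson process
\cite[Sections 14 and 16]{Bill} shows that $\xi_j^J$ converges in law in
$D(\R_+,\R)$ to the Brownian motion $T\mapsto b\eta((0,T]\times J)$. The sign
of $a_j$ plays no role, because the limit is symmetric.

Disjoint intervals give independent processes. Any finitely many intervals of
$\mathcal J$ are unions of members of one finite disjoint subfamily, and the
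limits are continuous. Hence $(\xi^J_j)_{J\in\mathcal J}$ converges in law in
the Polish space $D(\R_+,\R)^{\mathcal J}$. By the Skorokhod representation
theorem \cite[Theorem 6.7]{Bill}, we may assume that it converges almost
surely. The family $(\xi_j^J)_J$ determines $\om_j$, and its limit determines
$\eta$. Convergence in $D(\R_+,\R)$ to a continuous limit is locally uniform,
so by linearity
\begin{equation}\label{eq:unif}
\sup_{T\ge0}|\xi_j(g_T)-b\eta(g_T)|\longrightarrow0\qquad\text{a.s.}
\end{equation}
This gives (i), by bounded convergence.

For (ii), independence and \eqref{eq:exp} give
\[
\IP[E_j(g)\mid\cG^j_T]=e^{i\xi_j(g_T)}
\exp\int_{(T,\infty)\times\R}n_j\big(e^{ia_jg}-1-ia_jg\big).
\]
The integrand tends uniformly to $-b^2g^2/2$ by \eqref{eq:abc2}, and it
vanishes outside the support of $g$. Together with \eqref{eq:unif}, this
proves (ii).
\end{proof}

We work on this probability space in the rest of the paper.

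\section{Proofs}\label{sec:proofs}

\subsection{Convergence in $L^2$-norm}

\begin{proposition}\label{prop:L2}
For all $0\le S<T$ and $X,Y\in\R$,
\[
\cY_j(S,Y;T,X)\longrightarrow\cZ_b(S,Y;T,X)\qquad\text{in }L^2 .
\]
The $L^2$ norms of these variables are at most $C_{T-S}\,\rho(T-S,X-Y)$, where
$C_\tau^2=\sup_j\Phi(b_j^2\sqrt\tau)<\infty$.
\end{proposition}

\begin{proof}
We keep the notation $\tau,\rho,p_k,\cZ$ of Section \ref{sec:wiener} and omit
the endpoints. Let $\mathrm Q=\DP_{S,Y}^{T,X}$ and $w=w^j_{S,T}$.

\medskip
\noindent\textbf{Step 1: the second moment.}
Let $B,B'$ be two paths, with tubes $V,V'$. Formula \eqref{eq:exp}, applied
with $1+f=(1+\lambda_j\one_V)(1+\lambda_j\one_{V'})$, gives
\[
\IP[w(B)w(B')]=e^{n_j\lambda_j^2|V\cap V'|}
=\exp\Big(b_j^2\int_S^TR_j(B_s-B'_s)\,\rmd s\Big),
\]
where $R_j(x)=\eps_j^{-2}(\eps_j-|x|)_+$ is a probability density. Under
$\mathrm Q^{\otimes2}$, the vector $(B_{s_m}-B'_{s_m})_{m\le k}$ has a density.
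By the Cauchy--Schwarz inequality, its value at any $\mathbf z$ is
\[
\int p_k(\mathbf s,\mathbf x+\mathbf z)\,p_k(\mathbf s,\mathbf x)\,\rmd\mathbf x
\le\int p_k(\mathbf s,\mathbf x)^2\,\rmd\mathbf x .
\]
Since $R_j^{\otimes k}$ has integral one, expanding the exponential yields
\begin{align}
\IP[\cY_j^2]&=\rho^2\sum_{k\ge0}b_j^{2k}\int_{\Delta_k(S,T)}
\mathrm Q^{\otimes2}\Big[\prod_{m=1}^kR_j(B_{s_m}-B'_{s_m})\Big]\rmd\mathbf s
\nonumber\\
&\le\rho^2\sum_{k\ge0}b_j^{2k}\|p_k\|_2^2=\rho^2\,\Phi(b_j^2\sqrt\tau).
\label{eq:second}
\end{align}
With Lemma \ref{lem:Z} and $b_j^2\to b^2$, this proves the stated bounds, and
also that $\limsup_j\IP[\cY_j^2]\le\IP[\cZ^2]$.

\medskip
\noindent\textbf{Step 2: testing against exponentials.}
Let $g$ be a step function. Formula \eqref{eq:exp}, now with
$1+f=(1+\lambda_j\one_V)e^{ia_jg}$, gives
$\IP[w(B)E_j(g)]=\IP[E_j(g)]\,e^{A_j(B)}$, where
\[
A_j(B)=n_j\lambda_j\int_V(e^{ia_jg}-1)
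=b_j^2\int_S^T\!\!\int_{-1/2}^{1/2}
\frac{e^{ia_jg(s,B_s+\eps_ju)}-1}{a_j}\,\rmd u\,\rmd s .
\]
The integrand is bounded by $\|g\|_\infty$. The discontinuities of the
functions $g(s,\cdot)$ lie in a fixed finite set, where $B$ spends zero time
$\mathrm Q$-almost surely. By \eqref{eq:abc2}, the variables $A_j(B)$ are thus
uniformly bounded and converge $\mathrm Q$-almost surely to
$ib^2\int_S^Tg(s,B_s)\,\rmd s$. Also $\IP[E_j(g)]\to e^{-b^2\|g\|_2^2/2}$ by
Lemma \ref{lem:coupling}(i). Comparing with \eqref{eq:Ztest}, we get
\begin{equation}\label{eq:test}
\IP[\cY_jE_j(g)]=\rho\,\IP[E_j(g)]\,\mathrm Q\big[e^{A_j(B)}\big]
\longrightarrow\IP[\cZ E(g)].
\end{equation}

\medskip
\noindent\textbf{Step 3: conclusion.}
The sequence $\cY_j$ is bounded in $L^2$, and $E_j(g)\to E(g)$ in $L^2$. Hence
\eqref{eq:test} gives $\IP[\cY_jF]\to\IP[\cZ F]$ for $F=E(g)$. By Lemma
\ref{lem:total} and the same $L^2$ bound, this extends to every
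$F\in L^2(\sigma(\eta))$. Taking $F=\cZ$ and using Step 1,
\[
\limsup_j\IP[(\cY_j-\cZ)^2]=\limsup_j\IP[\cY_j^2]-\IP[\cZ^2]\le0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{th:p2l} and \ref{th:p2p}: convergence of the
partition functions}

Theorem \ref{th:p2p} is contained in Proposition \ref{prop:L2}. For $T>0$,
Minkowski's inequality bounds the total variation distance between $\cY_j(T)$
and $\cZ_b(T)$:
\begin{equation}\label{eq:TV}
\Big\|\,|\cY_j(T)-\cZ_b(T)|(\R)\Big\|_2
\le\int_\R\big\|\cY_j(0,0;T,X)-\cZ_b(0,0;T,X)\big\|_2\,\rmd X
\longrightarrow0 .
\end{equation}
The limit holds by dominated convergence, since the integrand tends to zero
and is at most $2C_T\rho(T,X)$. The total masses at $T=1$ are $W_{t_j}$ and
$\cZ_b$, so Theorem \ref{th:p2l} follows. Minkowski's inequality also gives
$\|W_{t_j}\|_2\le C_1$. \qed

\subsection{Proof of Theorem \ref{th:proc}: convergence of processes}

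For a complex c\`adl\`ag process $M$, put
$\|M\|_*=\|\sup_{T\le1}|M(T)|\,\|_2$. Doob's inequality states that
$\|M\|_*\le2\|M(1)\|_2$ when $M$ is a martingale.

\begin{lemma}\label{lem:doob}
For each $j$, let $M_j$ be a square-integrable c\`adl\`ag martingale on $[0,1]$
for the filtration $(\cG^j_T)$. If $M_j(1)$ converges in $L^2$ to some
$F\in L^2(\sigma(\eta))$, then $\|M_j-M_l\|_*\to0$ as $j,l\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. By Lemma \ref{lem:total}, there is a finite sum
$G=\sum_mc_mE(g^m)$ with $\|F-G\|_2\le\delta$. Let $G_j=\sum_mc_mE_j(g^m)$ and
$N_j(T)=\IP[G_j\mid\cG^j_T]$. By Lemma \ref{lem:coupling}, $G_j\to G$ in $L^2$
and $\|N_j-N_l\|_*\to0$. Doob's inequality in the filtration $(\cG^j_T)$ gives
\[
\|M_j-N_j\|_*\le2\|M_j(1)-G_j\|_2\longrightarrow2\|F-G\|_2\le2\delta .
\]
Therefore $\limsup_{j,l}\|M_j-M_l\|_*\le4\delta$.
\end{proof}

\paragraph{The Fourier modes.}
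By \eqref{eq:Y}, the Fourier transform of $\cY_j(T)$ is
\[
\hat\cY_j(T,\theta)=\DP\big[w^j_{0,T}(B)\,e^{i\theta B_T}\big],
\qquad T\in[0,1].
\]
The weight $w^j_{0,T}(B)$ is c\`adl\`ag in $T$. It is bounded by
$e^{n_j|a_j|}(1+|\lambda_j|)^{\om_j(V^{\eps_j}_{0,1}(B))}$, which is
$\IP\otimes\DP$-integrable. By dominated convergence, almost surely all the
functions $\hat\cY_j(\cdot,\theta)$ are c\`adl\`ag, with a common bound. By
dominated convergence in $\theta$, the path $T\mapsto\cY_j(T)$ is then
c\`adl\`ag in $H^{-1}$.

We have $\IP[w^j_{0,1}(B)\mid\cG^j_T]=w^j_{0,T}(B)$, and this weight depends on
$B$ only up to time $T$. Hence
\[
\IP\big[\hat\cY_j(1,\theta)\mid\cG^j_T\big]
=\DP\big[w^j_{0,T}(B)\,e^{i\theta B_1}\big]
=e^{-\theta^2(1-T)/2}\,\hat\cY_j(T,\theta).
\]
By \eqref{eq:TV}, the terminal value $\hat\cY_j(1,\theta)$ converges in $L^2$
to the Fourier transform of $\cZ_b(1)$ at $\theta$. Lemma \ref{lem:doob} thus
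shows that
\[
\|\hat\cY_j(\cdot,\theta)-\hat\cY_l(\cdot,\theta)\|_*\longrightarrow0
\qquad\text{for each }\theta .
\]
Because the weights are positive, we also have a bound that is uniform in
$\theta$:
\[
\|\hat\cY_j(\cdot,\theta)\|_*\le\|\hat\cY_j(\cdot,0)\|_*
\le2\|W_{t_j}\|_2\le2C_1 .
\]
By dominated convergence, as $j,l\to\infty$,
\begin{equation}\label{eq:cauchy}
\IP\Big[\sup_{T\le1}\|\cY_j(T)-\cY_l(T)\|_{-1}^2\Big]
\le\int_\R\|\hat\cY_j(\cdot,\theta)-\hat\cY_l(\cdot,\theta)\|_*^2\,
\frac{\rmd\theta}{1+\theta^2}\longrightarrow0 .
\end{equation}

\paragraph{Identification of the limit.}
By \eqref{eq:cauchy}, a subsequence of $\cY_j$ converges almost surely,
uniformly on $[0,1]$, to a c\`adl\`ag $H^{-1}$-valued process $\tilde\cZ$.
Fatou's lemma then gives, for the whole sequence,
\[
\IP\Big[\sup_{T\le1}\|\cY_j(T)-\tilde\cZ(T)\|_{-1}^2\Big]\longrightarrow0 .
\]
For each $T>0$, \eqref{eq:TV} shows that $\tilde\cZ(T)=\cZ_b(T)$ almost surely.
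At $T=0$, both equal $\delta_0$. So $\tilde\cZ$ is a c\`adl\`ag version of
$\cZ_b$, and such a version is unique up to indistinguishability. The
Skorokhod distance is at most the uniform distance, which proves convergence
in law in $D([0,1],H^{-1})$.

The topology of $D([0,1],\mathcal D'(\R))$ is generated by the Skorokhod
pseudo-distances associated with the seminorms
$u\mapsto\sup_{\varphi\in K}|\langle u,\varphi\rangle|$, where $K$ ranges over
the bounded subsets of $\mathcal D(\R)$. Each such $K$ is bounded in $H^1$, so
each seminorm is at most a constant times $\|\cdot\|_{-1}$. The inclusion of
$D([0,1],H^{-1})$ in $D([0,1],\mathcal D'(\R))$ is therefore continuous, and
the last assertion follows. \qed

\begin{remark}
Higher moments need not stay bounded under \eqref{eq:abc} alone. Suppose that
$\lambda_j>0$ and $\eps_j\le1$, and let $V^1,\dots,V^4$ be the tubes of four
independent paths on $[0,1]$. Formula \eqref{eq:exp} and $e^x\ge x$ give
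\[
\IP[W_{t_j}^4]\ge n_j\lambda_j^4\,
\DP^{\otimes4}\big[|V^1\cap\dots\cap V^4|\big]
\ge c\,n_j\lambda_j^4\eps_j^3 .
\]
The last inequality holds because, with a fixed positive probability, all four
paths stay in $[-\eps_j/4,\eps_j/4]$ until time $\eps_j^2$. The choice $r_t=1$,
$\lambda(\beta_t)=t^{3/8}$, $\nu_t=(\beta^*)^2t^{-5/4}$ satisfies
\eqref{eq:abc}, and this lower bound is then of order $t^{1/4}$. The moment
estimates used for tightness in \cite{Cosco} thus fail in a regime that
Theorem \ref{th:proc} covers.
\end{remark}

\end{document}
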